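# Orienting networks for flows over time: all time horizons and the exact approximation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arulselvan, Groß and Skutella proved that an undirected network has an orientation that keeps one third of the flow deliverable by time $T$. We extend this to every horizon $\alpha T$ with $\alpha\ge1$: some orientation loses at most a factor $1+\frac1\alpha+\frac1{\alpha\lfloor\alpha\rfloor}$. The bound is sharp at $\alpha=1$ and as $\alpha$ increases to any integer. With $k$ terminals nothing is lost at horizon $(k-1)T$, which is also sharp. For fixed $k$ we attain the factor 3 of the original theorem in polynomial time. We prove that a $(3-\varepsilon)$-approximation is NP-hard already for two sources and two sinks. For unrestricted $k$ we give an $O(\log T)$-approximation that does not extend the horizon.

## 1. Introduction

A network is an undirected multigraph $(V,E)$ with $m$ edges, finite capacities $u_e>0$ and transit times $\tau_e\ge0$. It has disjoint nonempty sets of sources and sinks. Their union $S$ is the set of *terminals*, and $k=|S|$. Each terminal $v$ has a supply or demand $b_v>0$. The network is *one-sided* if it has only one source or only one sink.

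Let $F(T)$ be the largest value of a flow over time with horizon $T$ that exceeds no supply or demand. Let $\vec F(T)$ be the largest such value when each edge must be given one direction for the whole period. Computing $\vec F(T)$ and a best orientation is the *maximum contraflow over time problem*. In algorithmic statements all numbers are rational and written in binary.

### Previous results

For one source and one sink, $\vec F(T)=F(T)$ by Ford and Fulkerson [2]. To my knowledge, the best general results are the following ones of Arulselvan, Groß and Skutella [1].

* **Their main theorem.** $F(T)\le3\vec F(T)$, and $F(T)\le2\vec F(T)$ in one-sided networks. Both constants are tight. The proof uses Brouwer's theorem, and they leave open whether it can be made efficient.
* $F(T)\le2\vec F(2T)$, with a polynomial algorithm. Changing the parameters in their proof gives $F(T)\le\frac{\alpha}{\alpha-1}\vec F(\alpha T)$ for $\alpha>1$.
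* Delivering everything can require horizon $\Omega(|V|)\,T$.
* Approximating $\vec F(T)$ within a factor below 2 is NP-hard. The reduction uses two sources and two sinks.

They state their bounds for networks in which all supplies can be sent. This is equivalent, because $b$ can be lowered to the amounts that a maximum flow sends.

### New results

The main theorem of [1] is the case $\alpha=1$ of parts (a) and (b) below.

**Theorem 1.** Let $T>0$, $\alpha\ge1$ and $j=\lfloor\alpha\rfloor$.

(a) Every network satisfies
$$F(T)\le\Big(1+\frac1\alpha+\frac1{\alpha j}\Big)\vec F(\alpha T).$$

(b) Every one-sided network satisfies
$$F(T)\le\Big(1+\frac1{1!+2!+\dots+j!}\Big)\vec F(\alpha T).$$

(c) Every network satisfies $F(T)\le\vec F((k-1)T)$.

The factor in (a) is strictly smaller than $\min\{3,\frac\alpha{\alpha-1}\}$ for every $\alpha>1$. Doubling the horizon now guarantees $4/7$ of the flow instead of $1/2$, and $3/4$ in one-sided networks.

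**Proposition 2 (sharpness).** The factor in (a) cannot be replaced by one below $1+1/j$. The factor in (b) cannot be replaced by one below $1+\alpha^{-(1+o(1))\alpha}$ as $\alpha\to\infty$. For every $k\ge3$, the constant $k-1$ in (c) is best possible.

So (a) is exact in the limit $\alpha\uparrow j+1$, and it is always within $1/j^2$ of the truth. The worst-case loss in one-sided networks is $\alpha^{-(1+o(1))\alpha}$.

**Theorem 3 (approximation threshold).**

(a) An orientation and a flow with horizon $T$ and value at least $F(T)/3$ can be computed in time $(km)^{O(k)}$ times a polynomial in the input size. In one-sided networks the value is at least $F(T)/2$.

(b) For every $\varepsilon>0$, it is NP-hard to approximate $\vec F(T)$ within $3-\varepsilon$ for two sources and two sinks. It is NP-hard to approximate it within $2-\varepsilon$ for two sources and one sink, or for one source and two sinks.

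Hence, if $\mathrm P\ne\mathrm{NP}$, the best polynomial-time ratio is determined for all fixed numbers of sources and sinks. It is 1 if both numbers are one, 2 if exactly one of them is one, and 3 otherwise.

**Theorem 4 (any number of terminals).** In polynomial time one can compute an orientation and a flow with any one of the following guarantees.

(a) Horizon $T$ and value at least $F(T)/(1+2\lceil\log_2T\rceil)$, if $T$ and all transit times are integers.

(b) Horizon $\alpha T$ and value at least $F(T)/\min\{\frac\alpha{\alpha-1},\,1+2\lceil\log_2\frac\alpha{\alpha-1}\rceil\}$, for $\alpha>1$.

(c) Horizon $(j+D)T$ and value at least $(1-D^{-j})F(T)$, if the network is one-sided, $j\ge1$ is an integer and $D>1$.

At horizon $(1+\varepsilon)T$, part (b) improves the polynomial-time ratio from $1+1/\varepsilon$ to $O(\log(1/\varepsilon))$. With $j+D=\alpha$ and $D\sim\alpha/\ln\alpha$, part (c) achieves the optimal decay $\alpha^{-(1+o(1))\alpha}$.

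Two questions are not settled here: a polynomial 3-approximation for unbounded $k$, and the exact worst-case factor for each individual $\alpha>1$.

The idea of using a fixed point to make a temporally repeated flow respect supplies is from [1]. Our fixed point also produces node potentials. These yield many cuts over time, which we average in the manner of the shifting technique [7].

## 2. Preliminaries

Write $z^+=\max\{z,0\}$, and let $[\,\cdot\,]$ denote the indicator of a condition. For an interval $I$, $|I|$ is its length.

### Flows over time

We use the model of [1]. In a directed network, a flow with horizon $T$ has measurable inflow rates $0\le f_a(\theta)\le u_a$ that vanish outside $[0,T-\tau_a)$. The excess at a node is
$$\operatorname{ex}(v,\theta)=\sum_{a\text{ into }v}\int_0^{\theta-\tau_a}f_a-\sum_{a\text{ out of }v}\int_0^\theta f_a .$$
It must lie in $[-b_v,0]$ at sources and in $[0,b_v]$ at sinks. At other nodes it is nonnegative, and zero at time $T$. The value $|f|$ is the total excess of the sinks at time $T$.

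An undirected edge $e=vw$ is modelled by an arc $(e',e'')$ with the capacity and transit time of $e$. Uncapacitated arcs of transit time zero lead from $v,w$ to $e'$ and from $e''$ to $v,w$.

We use three standard facts.

* **Particles.** For rational data, path decomposition in the time-expanded network represents a flow by particles. Each particle follows a source–sink walk, possibly with waiting. At most $b_v$ units start or end at $v$, and at most $u_a\ell$ units enter an arc $a$ in a time interval of length $\ell$. A walk whose transit time is at least the horizon carries nothing.
* **Directed networks** [3, 4]; see also [5]. Let $o(A)$ be the maximum flow over time from the sources in $A\subseteq S$ to the sinks outside $A$, ignoring $b$. This function is submodular and computable in polynomial time. A signed supply vector $d$ with $d(S)=0$ can be routed if and only if $d(A)\le o(A)$ for all $A$, and a routing can then be found in polynomial time. Linear programming over $d$ therefore gives a maximum flow respecting $b$ in polynomial time.
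* **Kakutani's theorem** [8]. A correspondence from a nonempty compact convex subset of $\mathbb R^n$ to itself has a fixed point if it has a closed graph and nonempty convex values.

The next lemma is the usual cut-over-time bound [2, 5], with supplies included.

**Lemma 5.** For any numbers $\theta_v\in[0,T]$,
$$F(T)\le\sum_{\text{sources }s}b_s[\theta_s>0]+\sum_{\text{sinks }t}b_t[\theta_t<T]+\sum_{e=vw}u_e\big(|\theta_v-\theta_w|-\tau_e\big)^+ .$$

*Proof.* For $e=vw$, put $\theta_{e'}=\min\{\theta_v,\theta_w\}$ and $\theta_{e''}=\max\{\theta_v,\theta_w\}$. For a flow $f$, consider $\sum_v\operatorname{ex}(v,\theta_v)$ over all nodes of the directed model.

An arc $a=(v,w)$ contributes $\int_0^{\theta_w-\tau_a}f_a-\int_0^{\theta_v}f_a$. This is nonpositive for the uncapacitated arcs, and at most $u_a(\theta_w-\theta_v-\tau_a)^+$ for the others. So the sum is at most the last term in the statement.

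On the other hand, a source contributes at least $-b_s[\theta_s>0]$. A sink contributes at least $\operatorname{ex}(t,T)-b_t[\theta_t<T]$. Every other node contributes at least 0. Comparing the two bounds proves the lemma. ∎

### Path flows

Let $\mathcal P$ be the set of simple paths from a source $s(P)$ to a sink $t(P)$, and let $\tau_P$ be the transit time of $P$. For $Z\subseteq S$, let $\mathcal P_Z$ consist of the paths with neither end in $Z$.

A *path flow* is a vector $x\in\mathbb R_{\ge0}^{\mathcal P}$ with $x_e:=\sum_{P\ni e}x_P\le u_e$ for all $e$. For a terminal $v$, let $x_v$ be the total rate of the paths that have $v$ as an end. A path is *used* if $x_P>0$. The path flow is *one-way* if no two used paths traverse an edge in opposite directions.

Given durations $d_P\ge0$ for the used paths, put
$$\mu_P=d_Px_P,\qquad L_v=\sum_{P\text{ has end }v}\mu_P,\qquad W=\sum_P\mu_P .$$
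Suppose that $x$ is one-way and $L_v\le b_v$ for all $v$. Sending flow into each $P$ at rate $x_P$ during $[0,d_P)$ is then feasible in an orientation, and has value $W$. It finishes by time $H$ if $d_P+\tau_P\le H$ whenever $\mu_P>0$.

**Lemma 6.** Let $H>0$. Suppose $y\in\mathbb R^E_{\ge0}$ and $p\in\mathbb R_{\ge0}^{S\setminus Z}$ satisfy
$$p_{s(P)}+\tau_P+y(P)+p_{t(P)}\ge H\qquad(P\in\mathcal P_Z).\tag{1}$$
Then there is $\pi:V\to[0,H]$ such that

* $\pi_s\le p_s$ for sources $s\notin Z$, and $\pi_t\ge H-p_t$ for sinks $t\notin Z$;
* $|\pi_v-\pi_w|\le\tau_e+y_e$ for all edges $e=vw$;
* along any path with equality in (1), $\pi$ increases by exactly $\tau_e+y_e$ on each edge.

*Proof.* Let $\pi_v$ be the minimum of $H$ and of $p_s+\operatorname{dist}(s,v)$ over the sources $s\notin Z$, where edge lengths are $\tau+y$. The first two properties follow from (1) and the triangle inequality. On a path with equality, the total increase is at least $H-p_{t(P)}-p_{s(P)}=\tau_P+y(P)$. So every edge attains its upper bound. ∎

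## 3. Proof of Theorem 1

### Certificates

An *$H$-certificate* consists of a one-way path flow $x$, durations $d$ and a map $\pi:V\to[0,H]$ with the following properties.

* **(C1)** $L_v\le b_v$ for every terminal. Equality holds at sources with $\pi_v>0$ and at sinks with $\pi_v<H$.
* **(C2)** If a used path traverses $e$ from $v$ to $w$, then $\pi_w-\pi_v\ge\tau_e$.
* **(C3)** If $e=vw$ and $|\pi_w-\pi_v|>\tau_e$, then $x_e=u_e$.

By (C2), every used path has $\tau_P\le H$.

**Lemma 7.** For every $H>0$ there is an $H$-certificate with $d_P=H-\tau_P$. In particular, its value satisfies $W\le\vec F(H)$.

*Proof.* First assume that all $\tau_e>0$. With these durations, $L_v(x)$ is a linear function on the polytope $\mathcal X$ of path flows. Map $(x,p)\in\mathcal X\times[0,H]^S$ to the set of pairs $(x',p')$ in the same product such that
$$x'\text{ maximizes }\sum_P\big(H-\tau_P-p_{s(P)}-p_{t(P)}\big)x'_P,\qquad p'\text{ maximizes }\sum_{v\in S}\big(L_v(x)-b_v\big)p'_v .$$
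The objectives are jointly continuous, and linear in the primed variables. So Kakutani's theorem gives a fixed point $(x,p)$.

If $L_v>b_v$, then $p_v=H$. Every path with end $v$ then has a negative coefficient and is unused, so $L_v=0$, a contradiction. Thus $L_v\le b_v$. Moreover, $p_v>0$ implies $L_v=b_v$.

Let $y$ be an optimal dual solution of the first maximization. It satisfies (1) with $Z=\emptyset$, with equality on used paths, and $y_e>0$ implies $x_e=u_e$. The map $\pi$ of Lemma 6 therefore satisfies (C1)–(C3). It strictly increases along used paths, so $x$ is one-way.

For general $\tau$, apply this to the transit times $\tau_e+1/i$ and take a subsequence along which $(x,\pi)$ converges as $i\to\infty$. Any strict inequality $x_P>0$, $\pi_s>0$, $\pi_t<H$ or $|\pi_w-\pi_v|>\tau_e$ that holds in the limit holds eventually along the subsequence. Hence the limit is one-way and satisfies (C1)–(C3). ∎

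### Windows

Rescale time so that $T=1$, and fix an $H$-certificate with $H\ge1$. Sums over $P$ now range over used paths.

Let $I_e$ be the interval between the potentials of the ends of $e$. Put $I_P=[a_P,c_P]$, where $a_P=\pi_{s(P)}$ and $c_P=\pi_{t(P)}$. By (C2), the intervals $I_e$ for $e\in P$ tile $I_P$, and $|I_e|\ge\tau_e$. Define
$$\gamma_P=|I_P|-\tau_P,\qquad \gamma_P(\theta)=\sum_{e\in P}\big(|I_e\cap[\theta,\theta+1]|-\tau_e\big)^+ .$$
Comparing edge by edge gives
$$\gamma_P(\theta)\le|I_P\cap[\theta,\theta+1]|\le1,\qquad \sum_{i\in\mathbb Z}\gamma_P(\theta+i)\le\gamma_P.\tag{2}$$
For the certificate of Lemma 7 we also have
$$d_P=H-|I_P|+\gamma_P\ge\gamma_P.\tag{3}$$

**Lemma 8.** For every $H$-certificate and every $\theta\in[0,H-1]$,
$$F(1)\le\sum_P\Big(\mu_P[a_P>\theta]+\mu_P[c_P<\theta+1]+x_P\gamma_P(\theta)\Big).\tag{4}$$

*Proof.* Apply Lemma 5 with $\theta_v=\min\{1,(\pi_v-\theta)^+\}$. The sources counted there have $\pi_s>\theta\ge0$, and the sinks counted have $\pi_t<\theta+1\le H$. By (C1), each of them has $b_v=L_v$.

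For $e=vw$ we have $|\theta_v-\theta_w|=|I_e\cap[\theta,\theta+1]|$. If this exceeds $\tau_e$, then $u_e=x_e$ by (C3). Expanding $L_v$ and $x_e$ as sums over paths gives (4). ∎

### Part (a)

Take the certificate of Lemma 7 with $H=\alpha=j+\varphi$, where $0\le\varphi<1$. Choose $\theta$ uniformly from $[0,\varphi]$, with $\theta=0$ if $\varphi=0$. We add (4) for the $j$ windows starting at $\theta,\theta+1,\dots,\theta+j-1$.

Fix $P$ and let $\ell=|I_P|$. Let $N$ be the number of the points $\theta,\theta+1,\dots,\theta+j$ that lie in $I_P$. Each indicator of $P$ that equals 1 corresponds to a different one of these points outside $I_P$. So the indicators sum to at most $j+1-N$.

By (3), $\ell d_P-\alpha\gamma_P=(\alpha-\ell)(\ell-\gamma_P)\ge0$. Together with (2), this bounds the total contribution of $P$ by
$$\mu_P\big(j+1-N+\ell/\alpha\big).$$

We claim that $\ell\le\alpha\,\mathbb EN+1-\varphi$. There are three cases.

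* If $\ell\le1-\varphi$, there is nothing to prove.
* If $\ell\ge1$, then $N\ge1$ always. Indeed, consecutive points are at distance 1, and the two outer points are at distance less than 1 from the ends of $[0,\alpha]$. Hence $\ell\le\alpha\le\alpha\,\mathbb EN$.
* If $1-\varphi<\ell<1$, then $\varphi>0$, and $\varphi\,\mathbb EN$ is the measure of $I_P\cap(\mathbb Z+[0,\varphi])$. An interval shorter than 1 has measure at most $1-\varphi$ outside this periodic set. So $\alpha\,\mathbb EN\ge\varphi\,\mathbb EN\ge\ell-(1-\varphi)$.

Taking expectations gives
$$jF(1)\le W\Big(j+1+\frac{1-\varphi}\alpha\Big)=W\Big(j+\frac{j+1}\alpha\Big).$$
Since $W\le\vec F(\alpha)$, part (a) follows. ∎

### Part (b)

Inequality (4) is symmetric under reflecting $[0,H]$ and exchanging the two ends of each path. It therefore suffices to treat a single sink $t$.

Consider any $j$-certificate. Put $U=F(1)-W$, and suppose $U>0$. Then $\pi_t=j$, since otherwise $W=b_t\ge F(1)$. Subtracting $W$ from (4) gives
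$$U\le\sum_P\big(x_P\gamma_P(i)-\mu_P[a_P\le i]\big)\qquad(i=0,\dots,j-1).\tag{5}$$

Now take the certificate of Lemma 7 with $H=j$. If $U\le0$ we are done. Otherwise (2) and (3) give
$$(a_P+1)\gamma_P(i)\le a_P+\gamma_P=d_P.$$
Thus $x_P\gamma_P(i)\le\mu_P/(a_P+1)$. Also $\gamma_P(i)=0$ when $a_P>i+1$.

Let $W_h$ be the sum of $\mu_P$ over the paths with $h<a_P\le h+1$, and put $z_h=W_h/(h+1)$. Paths with $a_P=0$ contribute at most zero to (5). Therefore
$$z_i\ge U+\sum_{h=0}^{i-1}h\,z_h\qquad(i=0,\dots,j-1).$$
Since $1+\sum_{h<i}h\cdot h!=i!$, induction gives $z_i\ge i!\,U$. Hence
$$W\ge\sum_{i<j}(i+1)z_i\ge(1!+\dots+j!)\,U.$$
Part (b) follows from $F(1)=W+U$ and $W\le\vec F(j)\le\vec F(\alpha)$. ∎

### Part (c)

Take the certificate of Lemma 7 with $H=k-1$. If every source has $\pi_s>0$, or every sink has $\pi_t<H$, then $W\ge F(1)$ by (C1).

Otherwise at most $k-2$ terminals have their potential in $(0,H)$. So one of the $k-1$ intervals $(i,i+1)$ contains no terminal potential. Apply (4) with $\theta=i$. Each path is of one of three kinds.

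* If $a_P\ge i+1$, only its first term can be nonzero.
* If $c_P\le i$, only its second term can be nonzero.
* If $a_P\le i$ and $c_P\ge i+1$, only its third term can be nonzero, and this term is at most $\mu_P$ by (2) and (3).

So each path contributes at most $\mu_P$, and $F(1)\le W\le\vec F(k-1)$. ∎

## 4. Proof of Proposition 2

Both examples are versions of networks in [1, §3.2]. Fix an integer $r\ge2$ and a rational $\delta\in(0,1]$. Start with a path $v_0v_1\dots v_r$ whose edges have transit time 1. For $0<i<r$, add a *stalk* $v_iw_i$. All edges outside the path have transit time 0.

**General networks.** Attach a source $s_i$ and a sink $t_i$ as leaves to each $w_i$. Put $s_0=v_0$ and $t_r=v_r$. All supplies and demands are 1, and all capacities are $1/\delta$. Sending from $s_i$ to $t_{i+1}$ during $[0,\delta)$ shows that $F(1+\delta)=r$.

Consider any orientation with horizon $r$. If stalk $i$ points to $w_i$, all flow from $s_i$ ends at $t_i$. Otherwise all flow into $t_i$ comes from $s_i$. In both cases, at most one unit in total has an end in $\{s_i,t_i\}$. No flow gets from $s_0$ to $t_r$ in time. Hence $\vec F(r)\le r-1$.

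Taking $r=j+1$ and $\alpha(1+\delta)\le r$ gives the lower bound $1+1/j$.

**One sink.** Instead let $t=v_r$ be the only sink, and put $M=r/\delta+1$. The sources are $v_0$, with supply 1, and the nodes $w_i$, with supply $M^i$. The demand of $t$ is $B=\sum_{i<r}M^i\le M^r$. Add edges $w_it$ of capacity $M^{i-1}/\delta$. All other capacities are $M^r/\delta$.

During $[0,\delta)$, send the supply $M^i$ over $v_iv_{i+1}$. If $i+1<r$, continue through $w_{i+1}$ to $t$. This shows that $F(1+\delta)=B$.

Consider any orientation with horizon $r$. If some stalk $i$ points to $w_i$, then $w_i$ can send at most $rM^{i-1}/\delta\le M^i-1$. Otherwise $v_0$ can reach $t$ only along the whole path, and it delivers nothing. Hence $\vec F(r)\le B-1$.

This network has $k=r+1$ terminals, so letting $\delta\to0$ shows that (c) is sharp. For (b), take $\delta=1/\lceil\ln\alpha\rceil$ and $r=\lceil\alpha(1+\delta)\rceil$. The factor is then at least $1+M^{-r}=1+\alpha^{-(1+o(1))\alpha}$. ∎

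## 5. Algorithms

As in [1, 6], we replace supplies by bounds on rates. For $Z\subseteq S$ and $0<\lambda\le\infty$, let
$$g_H(\lambda,Z)=\max\Big\{\sum_P(H-\tau_P)x_P:\ x\text{ is a path flow on }\mathcal P_Z,\ \ x_v\le\lambda b_v\ (v\notin Z)\Big\}.$$
The dual minimizes $\sum_eu_ey_e+\lambda\sum_{v\notin Z}b_vp_v$ over $y,p\ge0$ subject to (1). For $\lambda=\infty$ we take $p=0$ and omit the second sum.

This is a minimum-cost circulation problem. Replace each edge by two opposite arcs of cost $\tau_e$. Add a node with arcs of cost 0 to the sources outside $Z$ and arcs of cost $-H$ from the sinks outside $Z$, with capacities $\lambda b_v$.

Cancelling the flow on cycles that avoid the new node does not increase the cost. So in polynomial time we obtain an optimal one-way $x$ and an optimal $(y,p)$. The dual solution can be taken integral if $\tau$ and $H$ are integral.

Put $\Phi_H(\lambda,Z)=b(Z)+g_H(\lambda,Z)$.

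**Lemma 9.** For every $Z$, we have $F(T)\le\Phi_H(\lambda,Z)$ in each of these cases:

1. $H=T$ and $\lambda=\infty$;
2. $H=T$, $\lambda\ge1$, and $T$ and $\tau$ are integral;
3. $H>T$ and $\lambda\ge1/(H-T)$.

*Proof.* Take an optimal $(y,p)$, integral in case 2, and take $\pi$ from Lemma 6. For $\theta\in[0,H-T]$, apply Lemma 5 with $\theta_v=\min\{T,(\pi_v-\theta)^+\}$. This gives
$$F(T)\le b(Z)+\sum_{\text{sources }s\notin Z}b_s[p_s>\theta]+\sum_{\text{sinks }t\notin Z}b_t[p_t>H-T-\theta]+\sum_eu_ey_e .$$
In case 1 the indicators vanish. In case 2 we have $[p_v>0]\le\lambda p_v$. In case 3 choose $\theta$ uniformly. The indicator of $v$ then has expectation at most $p_v/(H-T)\le\lambda p_v$. ∎

### Proof of Theorem 3(a)

We construct a short list of orientations. A fixed point is used only to prove that the list contains a good one.

**The algorithm.** Fix a reference direction for each edge. For every $Z\subseteq S$, compute a one-way optimum of $g_T(\infty,Z)$ and record its signed edge flows as $\xi^Z\in\mathbb R^E$.

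For each of the $k!$ maximal chains $\emptyset=Z_0\subset\dots\subset Z_k=S$, consider the linear forms
$$\beta\mapsto\sum_{i=0}^k\beta_i\,\xi_e^{Z_i}\qquad(e\in E)$$
on $\mathbb R^{k+1}$. The nonzero forms define a hyperplane arrangement with at most $(m+1)^{k+1}$ open cells. List these cells by inserting one hyperplane at a time and testing sign patterns by linear programming.

For each cell, orient every edge by the sign of its form, and arbitrarily if the form is identically zero. Compute a maximum flow over time in each of these orientations and return the best. The running time is as claimed.

**Correctness.** For $q\in[0,1]^S$, put $Z(q,\rho)=\{v:q_v>\rho\}$. Interpolate as in the Lovász extension:
$$\xi(q)=\int_0^1\xi^{Z(q,\rho)}\,d\rho .$$
The map $q\mapsto\xi(q)$ is continuous. Each $\xi(q)$ is a static flow from the sources to the sinks that respects the capacities.

It is also a convex combination of the vectors $\xi^Z$ along one chain, and its coefficient vector lies in the closure of a cell. Thus some listed orientation agrees with $\xi(q)$ on every edge where $\xi(q)$ is nonzero.

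Let $\mathcal D(q)$ be the set of path flows $x$ with two properties:

* in each direction of each edge, $x$ sends at most what $\xi(q)$ sends;
* at each terminal $v$, $x_v$ equals the absolute net outflow of $\xi(q)$.

The set $\mathcal D(q)$ is nonempty by flow decomposition. It is convex, its members are one-way, and $\mathcal D$ has a closed graph.

Use the durations $d_P=(T-\tau_P)^+$. Apply Kakutani's theorem to
$$(x,q)\mapsto\mathcal D(q)\times\operatorname*{argmax}_{q'\in[0,1]^S}\ \sum_v\big(L_v(x)-b_v\big)q'_v ,$$
and let $(x,q)$ be a fixed point.

If $L_v>b_v$, then $q_v=1$. So $v\in Z(q,\rho)$ for all $\rho<1$, and $x_v=0$, a contradiction. Thus $L_v\le b_v$ for all $v$, with equality on $Z^*=\{v:q_v>0\}$. Hence $x$ yields a feasible flow of value $W$ in a listed orientation.

For a signed flow $\xi$, let $\operatorname{val}(\xi)$ be $T$ times the total net outflow of the sources, minus $\sum_e\tau_e|\xi_e|$. This function is concave, and $\operatorname{val}(\xi^Z)=g_T(\infty,Z)$. By Lemma 9 and $Z(q,\rho)\subseteq Z^*$,
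$$W\ge\operatorname{val}(\xi(q))\ge\int_0^1g_T(\infty,Z(q,\rho))\,d\rho\ge F(T)-b(Z^*).$$
Since $b(Z^*)\le\sum_vL_v=2W$, we get $W\ge F(T)/3$.

Suppose there is a single sink, or a single source. If that terminal lies in $Z^*$, then $W\ge F(T)$. Otherwise $b(Z^*)\le W$, and so $W\ge F(T)/2$. ∎

### Proof of Theorem 4

**Parts (a) and (b).** For (a), put $H=T$ and $r=\lceil\log_2T\rceil$. For (b), put $H=\alpha T$ and $r=\lceil\log_2\frac\alpha{\alpha-1}\rceil$. We produce $r+1$ candidate flows and return the best. Call its value $W^*$.

The first candidate is a one-way optimum of $g_H(1/H,\emptyset)$ with durations $H-\tau_P$. It satisfies $L_v\le Hx_v\le b_v$, and its value is $\Phi_H(1/H,\emptyset)$.

Next set $Z=\emptyset$. For $i=0,\dots,r-1$, do the following with $\lambda=2^i/H$.

1. Solve $g_H(\lambda,Z)$. If some $v\notin Z$ has $p_v>1/\lambda$, add $v$ to $Z$ and repeat this step.
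2. Record the one-way optimum $x$ as a candidate, with durations $d_P=\min\{1/\lambda,\,H-\tau_P\}$.

Since $Z$ only grows, the whole algorithm solves at most $k+r+1$ circulation problems. Each candidate is feasible, because $L_v\le x_v/\lambda\le b_v$.

Step 1 does not increase $\Phi_H(\lambda,Z)$. Indeed, dropping $p_v$ leaves a feasible dual solution for $Z\cup\{v\}$, and it saves $\lambda b_vp_v>b_v$.

In step 2, every used path satisfies $H-\tau_P\ge p_{s(P)}+p_{t(P)}$, and both prices are at most $1/\lambda$. So $2d_P\ge p_{s(P)}+p_{t(P)}$. The current dual solution is also feasible for $2\lambda$. By complementary slackness,
$$\Phi_H(2\lambda,Z)-\Phi_H(\lambda,Z)\le\lambda\sum_{v\notin Z}b_vp_v=\sum_P\big(p_{s(P)}+p_{t(P)}\big)x_P\le2W^* .$$
For the final set $Z$, Lemma 9 now gives
$$F(T)\le\Phi_H(2^r/H,Z)\le(1+2r)W^*.$$

In (b), scaling a solution also shows that the first candidate has value at least $\frac{H-T}H\,g_H(\frac1{H-T},\emptyset)$. By Lemma 9 this is at least $\frac{\alpha-1}\alpha F(T)$.

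**Part (c).** Rescale so that $T=1$. By the symmetry used earlier, assume a single sink. Take a one-way optimum of $g_j(1/D,\emptyset)$ and give every used path duration $D$. By complementary slackness and Lemma 6, this is part of a $j$-certificate. The flow finishes by time $j+D$.

Suppose $U=F(1)-W>0$, and put $M_i=U+\sum_P\mu_P[a_P\le i]$. By (5) and (2), for $0\le i<j$,
$$M_i\le\sum_Px_P[a_P\le i+1]\le M_{i+1}/D .$$
Hence $U\le M_0\le D^{-j}M_j=D^{-j}F(1)$. ∎

## 6. Proof of Theorem 3(b)

Fix a rational $\varepsilon\in(0,1/4]$.

### A gap problem

A *test* on Boolean variables is an explicit list of partial assignments, called its *options*. Options of different tests count as different objects. A set of options *spoils* a variable if one of its members assigns it 0 and another assigns it 1.

**Lemma 10.** Given $n$ variables and $n$ tests, it is NP-hard to distinguish the following cases.

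* **Yes:** some assignment extends an option of every test.
* **No:** every set of options that meets more than $\varepsilon n$ tests spoils all but at most $\varepsilon n$ variables.

*Proof.* We use the hardness of Label Cover [9, 10], in the regular form of [11]. For every $\delta>0$ there are finite alphabets $\Sigma,\Sigma'$ for which the following problem is NP-hard. The input is a biregular bipartite multigraph with sides $Q,Q'$ and a map $\phi_e:\Sigma\to\Sigma'$ on each edge. A labelling satisfies $e=vv'$ if $\phi_e$ sends the label of $v$ to the label of $v'$. One must distinguish instances in which all edges can be satisfied from those in which at most a $\delta$ fraction can.

Choose integers $r,d$ with $2^{1-r}\le\varepsilon/2$ and $(1-\varepsilon/4)^d\le\varepsilon$. Take $\delta<\varepsilon/(4r)$.

Create a variable $(v',h)$ for every $v'\in Q'$ and every $h:\Sigma'\to\{0,1\}$. This is the long code [12].

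Create a test for every tuple in $Q^d$. It has one option for each labelling of the vertices of the tuple whose projections agree at every neighbour $v'$. If the projected label at $v'$ is $c$, the option assigns $h(c)$ to $(v',h)$ for all $h$. The construction has polynomial size, and a labelling that satisfies all edges gives the Yes case.

Now suppose that at most a $\delta$ fraction of the edges can be satisfied. Consider a set of options that meets more than an $\varepsilon$ fraction of the tests. Let $Q_0$ be the set of vertices that occur in these tests. Then $(|Q_0|/|Q|)^d>\varepsilon$, so $|Q_0|>(1-\varepsilon/4)|Q|$.

Give each vertex of $Q_0$ a label that it has in one of the options. Let $\Lambda(v')$ be the set of labels projected to $v'$ from $Q_0$. Call $v'$ *poor* if $|\Lambda(v')|<r$.

Suppose that more than an $\varepsilon/2$ fraction of $Q'$ is poor. By biregularity, at least an $\varepsilon/4$ fraction of the edges join $Q_0$ to poor vertices. Giving each poor vertex its most frequent projected label satisfies at least an $\varepsilon/(4r)$ fraction of all edges. This is a contradiction.

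If $v'$ is not poor, then $(v',h)$ is spoiled unless $h$ is constant on $\Lambda(v')$. At most a $2^{1-r}\le\varepsilon/2$ fraction of the functions $h$ are constant there. So at most an $\varepsilon$ fraction of all variables are unspoiled.

Finally, make the numbers of variables and tests equal by taking equally many copies of each variable and equally many copies of each test. Options treat all copies of a variable alike. Both cases are preserved. ∎

### Blocks

A *block* is a graph with node heights, built from the $n$ tests and $\nu$ variables. We use $\nu=n$, and also $\nu=2n$ with each variable duplicated.

The block has two nodes $A,B$ at height 0, a node $X_i$ for each variable and a node $Y_l$ for each test. For each option $o$ and each variable $i$ that $o$ assigns, it has a *switch*. This is an edge between two new nodes $(o,i)^-$ and $(o,i)^+$ of equal height.

Assign distinct positive integer heights, increasing in this order:
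$$\text{switches of variable }1,\ X_1,\ \dots,\ \text{switches of variable }\nu,\ X_\nu,\ Y_1,\dots,Y_n .$$

Add two kinds of paths. Each visits its switches in order of height.

* For each option $o$ of test $l$, a *route* runs from $A$ to $Y_l$. It crosses every switch of $o$ from $-$ to $+$.
* For each variable $i$ and each $c\in\{0,1\}$, the *track* $(i,c)$ runs from $B$ to $X_i$. It crosses every switch $(o,i)$ with $o(i)\ne c$ from $+$ to $-$.

The connecting edges are new, and each belongs to just one of these paths. Call them *route edges* and *track edges*. Each switch lies on exactly one route and exactly one track.

### The networks

The network $\mathcal N_3$ has a lower block with $\nu=n$ and an upper block with $\nu=2n$. Nodes of the upper block are primed, and its heights are reflected by $h\mapsto T-h$. The integer $T$ is large enough that the upper block lies strictly above the lower one.

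The sources are $A$ and $B$, with supplies 1 and 2. The sinks are $A'$ and $B'$, with demands 1 and 2. The blocks are joined by $3n$ *links*:
$$e_i=X_iX'_i,\qquad e_{n+i}=Y_iX'_{n+i},\qquad e_{2n+i}=BY'_i\qquad(1\le i\le n).$$

The network $\mathcal N_2$ has only the lower block and a sink $t$ of demand 2 at height $T$. Both sources have supply 1. Its links are $e_i=X_it$ and $e_{n+i}=Y_it$.

In either network let $m$ be the number of edges, and put $\eta=1/\lceil m/\varepsilon\rceil$. The remaining data are as follows.

* The transit time of an edge is the height difference of its ends, except that link $e_i$ is shorter by $\eta^i$.
* Link $e_i$ and all track edges of variable $i$ have capacity $1/(n\eta^i)$.
* Route edges and switches have capacity $1/(n\eta^{3n})$.

The horizon is $T$. All numbers have polynomial encoding length.

### The Yes case

Fix an assignment $z$ and, for each test, an option that $z$ extends. In each block take the routes of these options and the tracks $(i,z_i)$. These paths are edge-disjoint, because track $(i,z_i)$ uses only switches of options that disagree with $z$.

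Together with the links they form edge-disjoint source–sink paths, one through each link. Orient the edges along these paths. The path through $e_i$ has transit time $T-\eta^i$ and capacity $1/(n\eta^i)$, so it delivers $1/n$. All supplies and demands are met. Thus $\vec F(T)=3$ in $\mathcal N_3$ and $\vec F(T)=2$ in $\mathcal N_2$.

### The No case

Fix any orientation and any flow, decomposed into particles.

**No particle descends.** The links form a cut between the sources and the sinks. So a source–sink walk with $D\ge1$ descending steps uses links at most $2D+1$ times. Its total height variation is at least $T+2D$. Its transit time is therefore at least $T+2D-(2D+1)\eta>T$, which is impossible.

Each particle thus uses exactly one link. If this link is $e_i$, call $i$ the *class* of the particle.

**Few particles stray.** A particle of class $i$ can be at a node of height $h$ only during $[h,h+\eta^i]$ before its link, and only during $[h-\eta^i,h]$ after it. Hence an edge $e$ other than a switch carries at most $u_e\eta^i$ units of classes $i$ and higher. In particular, each link carries at most $1/n$.

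Call a particle *stray* if it uses a track edge of some variable $i$ and has class greater than $i$. Each track edge accounts for at most $\eta^{i+1}/(n\eta^i)\le\eta$ such units. So the stray particles total at most $m\eta\le\varepsilon$.

**Passages.** The *passage* of a particle through a block is the part of its walk in that block. Particles on the links $e_{2n+i}$ are regarded as having no passage through the lower block.

In the upper block we read passages and edge directions backwards, use the unreflected heights and drop the primes. In both blocks, a passage then starts at $A$ or $B$ and never descends. It ends at $X_i$ if its class is $i\le\nu$, and at some $Y_l$ if its class exceeds $\nu$.

**Claim.** In each block, at least one of the following holds.

1. The passages that end at the nodes $Y_l$ total at most $2\varepsilon$.
2. The passages that start at $B$ total at most $3\varepsilon$.

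*Proof.* Call an option *open* if all its switches are directed from $-$ to $+$.

A non-stray passage that ends at $Y_l$ has class greater than $\nu$, so it uses no track edge. It therefore follows a single route, and that route belongs to an open option of test $l$. If at most $\varepsilon n$ tests have an open option, these passages total at most $\varepsilon$. Adding the stray particles gives alternative 1.

Otherwise the open options spoil all but at most $\varepsilon\nu\le2\varepsilon n$ variables. Both tracks of a spoiled variable contain a switch that is directed against them.

A non-stray passage from $B$ begins with a track edge of some variable $i$, so its class is at most $i$. After that edge it is above $X_1,\dots,X_{i-1}$. Hence it ends at $X_i$.

This passage uses no route edge, because a route edge that rises from a switch of variable $i$ ends above $X_i$. So it follows one whole track of $i$, and $i$ is unspoiled. Such passages total at most $2\varepsilon n\cdot\frac1n$. Adding the stray particles gives alternative 2. ∎

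At most $1+3\varepsilon$ units pass through the lower block. Under alternative 1, this holds because the links at $X_1,\dots,X_n$ carry at most 1 in total. Under alternative 2, it holds because $A$ has supply 1. Thus $\vec F(T)\le1+3\varepsilon$ in $\mathcal N_2$.

In $\mathcal N_3$, apply the claim to the upper block as well.

* Under alternative 1, at most $2\varepsilon$ units bypass the lower block, so the value is at most $1+5\varepsilon$.
* Under alternative 2, $B'$ receives at most $3\varepsilon$ and $A'$ receives at most 1.

Thus $\vec F(T)\le1+5\varepsilon$ in $\mathcal N_3$.

### Conclusion

It is NP-hard to distinguish value 3 from value at most $1+5\varepsilon$ with two sources and two sinks. It is NP-hard to distinguish value 2 from value at most $1+3\varepsilon$ with two sources and one sink. Exchanging sources and sinks in $\mathcal N_2$ and reversing time handles one source and two sinks. Since $\varepsilon$ is arbitrary, Theorem 3(b) follows. ∎

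The same bounds hold for larger numbers of sources or sinks. Replace a terminal by several leaves that share its supply or demand, attached by edges of transit time zero and sufficiently large capacity.
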